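\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HD}{{}_{-}\mathrm{HD}}
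\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Homology of orthosymplectic and other basic classical\\ current Lie superalgebras on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\fg$ be a basic classical Lie superalgebra and $R$ the coordinate ring of a smooth complex affine curve. We determine the homology of $\fg\otimes R$ in all degrees and all ranks. We do the same for its twists by free actions of finite groups, which include all loop superalgebras of $\fg$. If the Killing form is nondegenerate, the answer is the homology of an ordinary current algebra. If it vanishes, a further tensor factor appears. For $\osp_{2n+2|2n}$ and $D(2,1;\alpha)$ this factor is the exterior algebra of $R$, and for $\psl_{n|n}$ it is governed by maps from the curve to the Kleinian singularity $xy=u^n$. For generalized orthosymplectic Lie superalgebras over curves, apart from one ramified family, this extends the skew-dihedral description of the second homology to all degrees and gives the corrections to it.
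\medskip

\noindent\textit{MSC(2020):} 17B56, 17B65, 17B67, 19D55, 14E18.
\medskip

\noindent\textit{Key words:} Current Lie superalgebra; Orthosymplectic Lie superalgebra; Homology; Skew-dihedral homology; Arc space.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The universal central extension of a perfect Lie superalgebra records its second homology group, and for matrix superalgebras this group belongs to cyclic homology theory. Following the theorem of Kassel and Loday on $\fsl_n(R)$ \cite{KL}, the second homology was found by Iohara and Koga for $\fg\otimes R$ with $\fg$ basic classical \cite{IK}, and by Chen and Sun for $\fsl_{m|n}(R)$ \cite{CS}. Chang and Wang \cite{CW} treated the generalized orthosymplectic Lie superalgebra $\osp_{m|2n}(R,{}^-)$, the derived superalgebra of the skew elements of $\mathrm{M}_{m|2n}(R)$ for the orthosymplectic superinvolution. They proved that
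\begin{equation}
\HH_2(\osp_{m|2n}(R,{}^-))=\HD_1(R,{}^-),\qquad (m,n)\neq(1,1),(2,1),
\label{eq:CW}
\end{equation}
where $\HD_\bullet$ is skew-dihedral homology, and they found an additional summand for $\osp_{2|2}$. These results ask for a description of the whole homology that also explains the exceptions.

For Lie algebras of infinite rank such a description is given by the theorems of Loday--Quillen--Tsygan and Loday--Procesi, see \cite[Chapter~10]{Loday}. In finite rank the analogous formula fails for general $R$ (see \cite[Section~1]{FGT}), but it holds when $R$ is the coordinate ring of a smooth complex affine curve. Write $\HH^0(R)$ and $\HH^1(R)$ for the kernel and the cokernel of $d:R\to\Omega^1_R$. For a simple Lie algebra $\fs$,
\begin{equation}
\HH_\bullet(\fs\otimes R)\cong\Sym\Big(\bigoplus_e\HH^0(R)[2e+1]\oplus\HH^1(R)[2e]\Big),
\label{eq:even}
\end{equation}
where $e$ runs over the exponents of $\fs$. For the affine line this is due to Garland and Lepowsky \cite{GL}; for general curves see Teleman \cite{T98} and \cite{FGT}.

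For Lie superalgebras, the case $R=\CC$ goes back to Fuks and Leites \cite{FL} and Gruson \cite{Gr}. Ferreira \cite{Fe} recently computed the cohomology of $\psl_{n|n}$ with trivial and adjoint coefficients. We know of no earlier computation of $\HH_\bullet(\fg\otimes R)$ in all degrees for a curve. The main obstacle is that the Killing form of $\fg$ may vanish, and then the Casimir argument behind (\ref{eq:even}) gives nothing.
\bigskip

We solve this problem for all basic classical Lie superalgebras \cite{Kac} and for $\fsl_{n|n}$. They are listed below, each with a simple ideal $\fs$ of its even part.
\begin{equation}
\begin{array}{c|l|l}
&\fg&\fs\\ \hline
\text{(a)}&\fsl_{m|n},\ m>n&\fsl_m\\
&\osp_{m|2n},\ m\leqslant2n&\fsp_{2n}\\
&\osp_{m|2n},\ m>2n,\ m\neq2n+2&\fso_m\\
&G(3),\ F(4)&G_2,\ \fso_7\\ \hline
\text{(b)}&\osp_{2n+2|2n},\ \text{and }D(2,1;\alpha)\text{ with }n=1&\fsp_{2n}\\ \hline
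\text{(c)}&\fsl_{n|n},\ n\geqslant2&\fsl_n\\ \hline
\text{(d)}&\psl_{n|n},\ n\geqslant2&\fsl_n
\end{array}
\label{eq:table}
\end{equation}
The Killing form is nondegenerate in case (a) and zero in the other cases. Our main result, Theorem~\ref{thm:main}, gives for every smooth affine curve an isomorphism
\begin{equation}
\HH_\bullet(\fg\otimes R)\cong\Sym\Big(\bigoplus_e\HH^0(R)[2e+1]\oplus\HH^1(R)[2e]\Big)\otimes\cZ,
\label{eq:main}
\end{equation}
with $e$ running over the exponents of $\fs$. To describe $\cZ$, regard $S^aR$ as the space of symmetric regular functions of $a$ points on the curve.
\begin{itemize}
\item[(a)] $\cZ=\CC$.
\item[(b)] $\cZ=\bigoplus_{k\geqslant0}\Lambda^kR$, with $\Lambda^kR$ in degree $k(2n+1)$.
\item[(c)] $\cZ=\bigoplus_{a,b\geqslant0}\cZ_{a,b}$. Here $\cZ_{a,b}\subseteq S^aR\otimes S^bR$ has degree $n(a+b)$ and consists of the functions $F(\mathbf{x};\mathbf{y})$ that vanish whenever some $x_i$ equals some $y_j$.
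\item[(d)] $\cZ$ consists of the finite sums of functions $F_{a,b,c}\in S^aR\otimes S^bR\otimes S^cR$, of degree $n(a+b)+2c$, such that
$$F_{a+1,b+1,c}(\mathbf{x},t;\mathbf{y},t;\mathbf{u})=F_{a,b,c+n}(\mathbf{x};\mathbf{y};\mathbf{u},t,\ldots,t)\qquad\text{for all }a,b,c\geqslant0.$$
\end{itemize}
The theorem also covers $(\fg\otimes R)^\Gamma$ for a finite group $\Gamma$ acting freely on the curve, and hence every twisted loop superalgebra of $\fg$.
\bigskip

After preparations in Section~\ref{sec:basics}, we first compute the cohomology of $\fg[z]=\fg\otimes\CC[z]$. In case (a) the classical Casimir argument suffices (Section~\ref{sec:nondeg}). Section~\ref{sec:zero} treats the remaining cases and is the core of the paper. There we prove a vanishing theorem for the cohomology of $\fs[z]$ with coefficients in the functions on the arc space of $\fg_{\bar1}$. It reduces the problem to the strong Macdonald theorem of Fishel, Grojnowski and Teleman \cite{FGT} for the other factor of $\fg_{\bar0}$. For example, $\HH^\bullet(\psl_{n|n}[z])$ turns out to be $\HH^\bullet(\fsl_n)$ tensored with the coordinate ring of the arc space of $xy=u^n$. Section~\ref{sec:global} passes from the formal disc to a curve by a version of the Gelfand--Fuks diagonal filtration, and Section~\ref{sec:main} proves the main theorem.

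Section~\ref{sec:osp} returns to $\osp_{m|2n}(R,{}^-)$ and extends (\ref{eq:CW}) to all degrees for a smooth curve with an involution (Theorem~\ref{thm:osp}). The involution may have fixed points. The only case left open there is $m=2n$ with a finite nonempty set of fixed points. The exceptional summand of \cite{CW} for $\osp_{2|2}$ is seen to be the lowest nonconstant part of $\cZ$ in case (c). The periplectic and queer series are not treated in this paper.
\bigskip

\noindent{\bf Notations and terminologies:}

The ground field is $\CC$, and $m,n\geqslant1$. Curves are smooth and affine, and need not be connected. Graded spaces carry a degree and a parity. Signs are determined by the \emph{total parity}, which is their sum modulo $2$, and $\Sym$ denotes the symmetric algebra or coalgebra over $\CC$ for this sign rule. The symbol $[q]$ raises degrees by $q$. Thus the chain complex of a Lie superalgebra $\fL$ is $\Sym(\fL[1])$, and $C^\bullet(\fg)=\Lambda(\fg_{\bar0}^*)\otimes\CC[\fg_{\bar1}]$. Coefficients are trivial unless shown. \emph{Basic invariants} of a reductive Lie algebra are free homogeneous generators of its ring of invariant polynomials.

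\section{Basics on cochains of current superalgebras}
\label{sec:basics}

This section collects what we need about arc spaces, Chern--Simons cochains and the invariants of $\fg_{\bar1}$.

For a supercommutative dg algebra $A$, let $JA$ be the dg algebra obtained by freely adjoining to $A$ an even derivation $\partial$ of degree $0$ that commutes with $d$. It is graded by \emph{weight}, the number of occurrences of $\partial$. The algebra $J\CC[X]$ is the coordinate ring of the arc space of $X$. The algebra $JC^\bullet(\fg)$ is the complex of continuous cochains of $\fg[[z]]$: for $v\in\fg^*$, the cochain $\partial^jv$ applies $v$ to the $j$-th derivative at $0$. We denote this complex by $C^\bullet(\fg[z])$. Cochains of $\fg[z]$ are always understood in this sense, so that cohomology is the graded dual of homology.

\begin{lemma}
\label{lem:regular}
Let $\Phi$ be a polynomial on a vector space $W$, homogeneous for a positive grading of $W$. Suppose that its restriction to some graded subspace $W'$ is a nonempty product of linearly independent linear forms. Then $\Phi,\partial\Phi,\partial^2\Phi,\ldots$ is a regular sequence in $J\CC[W]$.
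\end{lemma}
\begin{proof}
Let $Y$ be the zero set of $\Phi,\ldots,\partial^N\Phi$ in $W[z]/z^{N+1}$. Its intersection with $W'[z]/z^{N+1}$ is given by the condition that the orders of vanishing of the linear forms add up to at least $N+1$. This is a finite union of linear subspaces of codimension $N+1$. Every component of $Y$ contains $0$ by homogeneity, and therefore has codimension at least $N+1$.
\end{proof}

Let $\fg$ be as in (\ref{eq:table}), and let $c\in C^1(\fg)\otimes\fg_{\bar0}$ be the projection onto $\fg_{\bar0}$. Its curvature $\mu=dc+\frac12[c,c]$ is a quadratic map $\fg_{\bar1}\to\fg_{\bar0}$, a nonzero multiple of $\beta\mapsto[\beta,\beta]$. The pair $(c,\mu)$ defines a homomorphism from the Weil algebra $\mathcal{W}$ of $\fg_{\bar0}$ to $C^\bullet(\fg)$. For an invariant polynomial $f$ of degree $k>0$ on $\fg_{\bar0}$, let $\theta_f\in C^{2k-1}(\fg)$ be the image of its Chern--Simons element. Then $d\theta_f=f(\mu)$, and $\theta_f$ restricts on $\fg_{\bar0}$ to the primitive invariant form attached to $f$ (see \cite{GHV}). We also put
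$$\xi_f:=f'(\mu)(\partial c)\in C^{2k-1}(\fg[z],\fg_{\bar0}),$$
the derivative of $f$ at $\mu$ in the direction $\partial c$. Part (ii) of the next lemma is Chevalley's theorem.

\begin{lemma}
\label{lem:CS}
\begin{enumerate}
\item[(i)] $d\xi_f=\partial f(\mu)$, and $\partial\theta_f-\xi_f$ is exact in $C^\bullet(\fg[z])$.
\item[(ii)] If $f$ runs over a system of basic invariants of $\fg_{\bar0}$, then
$$C^\bullet(\fg[z],\fg_{\bar0})\otimes\Lambda(\theta_f)\longrightarrow C^\bullet(\fg[z])$$
is a quasi-isomorphism, where $d\theta_f=f(\mu)$ on the left.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $d\mu=-[c,\mu]$ and $d\partial c=-[c,\partial c]+\partial\mu$. The first assertion follows from the invariance of $f$, and it already holds in $J\mathcal{W}$. So $\partial\theta_f-\xi_f$ comes from a cocycle of positive degree in $J\mathcal{W}$. That algebra is free on the components of $\partial^jc$ and $d\partial^jc$, hence acyclic in positive degrees.

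(ii) Write $C^\bullet(\fg[z])=\Lambda(\fg_{\bar0}^*)\otimes N$, where $N$ is generated by all generators other than the components of $c$. Then $N$ is a semisimple $\fg_{\bar0}$-module and $N^{\fg_{\bar0}}=C^\bullet(\fg[z],\fg_{\bar0})$. Filter both sides by the degree in $N$. The map on $E_1$ is the isomorphism $\Lambda(\theta_f)\otimes N^{\fg_{\bar0}}\to\HH^\bullet(\fg_{\bar0};N)$.
\end{proof}

Write $\fg_{\bar0}=\fs\oplus\fk$ as a sum of ideals, and $\mu=\mu_\fs+\mu_\fk$ accordingly. Put
$$X:=\Spec\CC[\fg_{\bar1}]^{\fs},\qquad I:=\CC[\fg_{\bar1}]^{\fg_{\bar0}}=C^\bullet(\fg,\fg_{\bar0}).$$

\begin{lemma}
\label{lem:inv}
\begin{enumerate}
\item[(i)] In case {\rm(a)}, $\mu_\fk$ induces an isomorphism $X\cong\fk$. The same holds for $\osp_{2n+2|2n}$ if $\fso_{2n+2}$ is taken in place of $\fs$.
\item[(ii)] In cases {\rm(b)--(d)}, there are a trivial $\fk$-module $U$ and basic invariants $f_1,\ldots,f_r$ of $\fk$ such that $X$ is a hypersurface
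$$\{f_r=\psi\}\subset\fk\times U,\qquad\psi\in\CC[f_1,\ldots,f_{r-1}]\otimes\CC[U],$$
whose projection to $\fk$ is induced by $\mu_\fk$. In particular $I=\CC[f_1,\ldots,f_{r-1}]\otimes\CC[U]$. The polynomial $f_r-\psi$ satisfies the hypothesis of Lemma~\ref{lem:regular}. The ring $\CC[U]$ and the reduction $\phi$ of $\psi$ modulo $f_1,\ldots,f_{r-1}$ are
$$\text{\rm(b)}\ \ \CC,\ \phi=0;\qquad\text{\rm(c)}\ \ \CC[x,y],\ \phi=xy;\qquad\text{\rm(d)}\ \ \CC[x,y,u],\ \phi=xy-u^n,$$
where $\deg x=\deg y=n$ and $\deg u=2$.
\item[(iii)] In cases {\rm(b)--(d)}, for each homogeneous invariant $g$ of $\fs$ there is an invariant $\tilde g$ of $\fk$ of the same degree with $g(\mu_\fs)=\tilde g(\mu_\fk)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the fundamental theorems of invariant theory \cite{Weyl}.

(i) In the classical series, $\mu_\fk$ is, up to a scalar, the matrix of pairings of $n<m$ vectors and $n$ covectors for $\fsl_m$, of $m\leqslant2n$ vectors for $\fsp_{2n}$, or of $2n<m$ vectors for $\fso_m$. These pairings generate the invariants freely. For $G(3)$ and $F(4)$ it is the Gram matrix of two vectors in $\CC^7$ or $\CC^8$. The groups $G_2$ and $\mathrm{Spin}_7$ are transitive on orthonormal pairs, so they have the same invariants of two vectors as $\mathrm{SO}_7$ and $\mathrm{SO}_8$.

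(ii) For $\osp_{2n+2|2n}$, the pairings of $2n+2$ vectors in $\CC^{2n}$ form an element of $\fk=\fso_{2n+2}$, and the only relation is the vanishing of its Pfaffian. Take $f_r$ to be the Pfaffian and $\psi=0$. On a Cartan subalgebra $f_r$ is the product of the coordinates. For $D(2,1;\alpha)$ the pair $(\fg_{\bar0},\fg_{\bar1})$ is that of $\osp_{4|2}$, and $\mu$ is rescaled by a nonzero factor on each simple ideal. We rescale $f_r$ accordingly.

In (c) and (d), let $\beta_+,\beta_-$ be the two odd blocks, and let $\fs$ lie in the lower diagonal block. The invariants of $\fs$ are generated by the matrix $\beta_+\beta_-$ and by $\det\beta_\pm$. After rescaling, call these $M,x,y$; the only relation is $\det M=xy$. In (c) we have $\fk\cong\mathfrak{gl}_n$ and $M=\mu_\fk$. In (d) we have $\fk=\fsl_n$ and $M=\mu_\fk+u$ with $u=\frac1n\operatorname{tr}M$. Take for the $f_i$ the coefficients of the characteristic polynomial, with $f_r=\det$. On the $(x,y)$-plane, $f_r-\psi$ equals $-xy$.

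(iii) In case (b), $I$ is generated by invariants of $\fk$. In (c) and (d), the matrices $\beta_+\beta_-$ and $\beta_-\beta_+$ have the same characteristic polynomial, and so do their traceless parts.
\end{proof}

\begin{definition}
\label{def:A}
In case (a) put $\cA:=\CC$. In the other cases put
$$\cA:=\CC[U]\otimes\Lambda(\theta),\qquad d\theta=\phi,$$
where $\theta$ has even parity, and degree $2n+1$ in case (b) and $2n-1$ in cases (c) and (d). The parities of $x,y,u$ are those of their degrees.
\end{definition}

Let $B:=\HH^\bullet(\cA)$. It equals $\cA$ in cases (a) and (b), and $\CC[U]/(\phi)$ in cases (c) and (d). By Lemma~\ref{lem:regular},
\begin{equation}
\HH^\bullet(J\cA)=JB.
\label{eq:JB}
\end{equation}

\section{The cohomology of $\fg[z]$ for nondegenerate Killing form}
\label{sec:nondeg}

Case (a) follows from two classical arguments. The first is the Casimir argument of \cite{GL}. We allow an involution in it for later use in Section~\ref{sec:osp}.

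\begin{lemma}
\label{lem:casimir}
Let $\fg$ be a simple Lie algebra or a Lie superalgebra of case {\rm(a)}. Let $\nu\in\{1,2\}$, and let $\sigma$ be an automorphism of $\fg$ with $\sigma^\nu=1$, acting on $z$ by a primitive $\nu$-th root of unity. Then $\HH^\bullet(\fg[z]^\sigma)$ is concentrated in weight $0$, and so equals $\HH^\bullet(\fg^\sigma)$.
\end{lemma}
\begin{proof}
Let $\fL=\fg[z,z^{-1}]^\sigma=\bigoplus_k\fL_k$, and consider the category of $\fL$-modules graded by non-negative weights. Let $D$ be the weight operator. The Killing form pairs $\fL_k$ with $\fL_{-k}$ and gives a canonical element $T_k\in\fL_k\fL_{-k}\subset\mathrm{U}(\fL)$. The sum $T=T_0+2\sum_{k>0}T_k$ acts on every module of the category.

For $y\in\fL_p$ the Sugawara formula reads $[T,y]=\frac p\nu y$. Indeed, for $p>0$ the commutator telescopes to $\sum_{k=0}^{p-1}\mathrm{Cas}_k(y)$, where $\mathrm{Cas}_k$ is the part of the Casimir operator of $\fg$ that comes from the $k$-th eigenspace of $\sigma$. The $\nu$ parts add up to the identity, and for $\nu=2$ each acts by $\frac12$ on the $(-1)$-eigenspace. The case $p<0$ is the same with the opposite sign, and the case $p=0$ is the invariance of the form. Hence $\Omega=T-D/\nu$ is a natural endomorphism of the objects of the category.

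Each object $M$ is a quotient of $\mathrm{U}(\fL)\otimes_{\mathrm{U}(\fL_{<0})}M$, which lies in the category and is free over $\mathrm{U}(\fL_{\geqslant0})$. So $\CC$ has a resolution $Q$ by such modules, and $Q/\fL_{\geqslant0}Q$ computes $\HH_\bullet(\fL_{\geqslant0})$. Since $\Omega$ vanishes on $\CC$, it is null-homotopic on $Q$ over $\mathrm{U}(\fL_{\geqslant0})$. On $Q/\fL_{\geqslant0}Q$ it acts as $-D/\nu$. Thus $D=0$ on homology.
\end{proof}

The second is the computation of Fuks--Leites and Gruson \cite{FL,Gr}, in the following form.

\begin{lemma}
\label{lem:FL}
For the pairs $(\fg,\fs)$ of Lemma~\ref{lem:inv}{\rm(i)}, the restriction $\HH^\bullet(\fg)\to\HH^\bullet(\fs)$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $f$ and $g$ run over basic invariants of $\fk$ and of $\fs$. By the weight zero part of Lemma~\ref{lem:CS}(ii), $C^\bullet(\fg)$ is quasi-isomorphic to $I\otimes\Lambda(\theta_f)\otimes\Lambda(\theta_g)$. The $f(\mu)$ generate $I$ freely, so the subalgebra $I\otimes\Lambda(\theta_f)$ has cohomology $\CC$. Dividing by its augmentation ideal is therefore a quasi-isomorphism onto $\Lambda(\theta_g)=\HH^\bullet(\fs)$. This map is the restriction to $\fs$.
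\end{proof}

\begin{corollary}
\label{cor:a}
In case {\rm(a)}, $\HH^\bullet(\fg[z])=\HH^\bullet(\fg)\cong\HH^\bullet(\fs)=\HH^\bullet(\fs[z])$.\qed
\end{corollary}

\section{The cohomology of $\fg[z]$ for zero Killing form}
\label{sec:zero}

When the Killing form vanishes, there is cohomology in every weight. This section proves the following description of it.

\begin{theorem}
\label{thm:local}
Let $\fg$ be as in {\rm(\ref{eq:table})}. There are a homomorphism of dg algebras $\cA\to C^\bullet(\fg)$ and a graded space $P\subset C^\bullet(\fg)$ of cocycles of even parity with these properties:
\begin{enumerate}
\item[(i)] $P$ has a basis in the degrees $2e+1$, where $e$ runs over the exponents of $\fs$, and restriction gives $\Lambda(P)\cong\HH^\bullet(\fs)$;
\item[(ii)] $\partial\omega$ is exact in $C^\bullet(\fg[z])$ for all $\omega\in P$;
\item[(iii)] $\Lambda(P)\otimes J\cA\to C^\bullet(\fg[z])$ is a quasi-isomorphism.
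\end{enumerate}
In particular, $\HH^\bullet(\fg[z])\cong\HH^\bullet(\fs)\otimes JB$ as algebras.
\end{theorem}

In case (a) this is Corollary~\ref{cor:a}, so it remains to treat cases (b)--(d).

\subsection{A vanishing theorem}

In this subsection $\fs$ is $\fsl_n$ or $\fsp_{2n}$, and $E$ is a finite direct sum of copies of the natural module and its dual.

\begin{proposition}
\label{prop:vanish}
$\HH^q(\fs[z],\fs;J\CC[E])=0$ for all $q>0$.
\end{proposition}

We need two lemmas. The first is the level zero case of a theorem of Teleman \cite{T95}, for which we include a short proof by Demazure's method. Let $V_\lambda(a)$ be the simple $\fs$-module of highest weight $\lambda$, evaluated at $a\in\CC$. The affine Weyl group acts on the weights of $\fs$ by the level zero dot action.

\begin{lemma}
\label{lem:teleman}
Let $a_1,\ldots,a_j\in\CC$ be distinct. Then $\HH_\bullet(\fs[z],\fs;\bigotimes_iV_{\lambda_i}(a_i))$ vanishes unless each $\lambda_i$ has the form $w_i\cdot0$. In that case it is one-dimensional and lies in degree $\sum_i\ell(w_i)$.
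\end{lemma}
\begin{proof}
For $j=0$ this is \cite{GL}. For $j>0$, translate $a_1$ to $0$. The product $M$ of the other factors is then a module over $\fs[z,z^{-1}]$. Let $\mathfrak{n}$ be the nilradical of the standard Iwahori subalgebra, and let $h_q(\lambda)$ be the weight space of weight $-\lambda$ in $\HH_q(\mathfrak{n};M)$. For dominant $\lambda$, Kostant's theorem gives $h_q(\lambda)=\HH_q(\fs[z],\fs;V_\lambda(0)\otimes M)$.

For an affine simple root $\alpha$, write $\mathfrak{n}=\CC e_\alpha\ltimes\mathfrak{u}$, with $\mathfrak{u}$ the nilradical of the minimal parabolic subalgebra. The chain complex of $\mathfrak{u}$ with coefficients in $M$ is semisimple over the Levi subalgebra. Hence
$$\HH_q(\mathfrak{n};M)=\HH_0(\CC e_\alpha;\HH_q(\mathfrak{u};M))\oplus\HH_1(\CC e_\alpha;\HH_{q-1}(\mathfrak{u};M)).$$
By $\fsl_2$-theory, $h_q(\lambda)\cong h_{q+1}(s_\alpha\cdot\lambda)$ if $\langle\lambda,\alpha^\vee\rangle\geqslant0$, and $h_\bullet(\lambda)=0$ if $\langle\lambda,\alpha^\vee\rangle=-1$. At level zero, $0$ is the only dot-regular integral weight in the fundamental alcove. So $h_q(w\cdot0)\cong h_{q-\ell(w)}(0)$, and $h_\bullet$ vanishes on all other weights. Induction on $j$ finishes the proof.
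\end{proof}

\begin{lemma}
\label{lem:length}
Let $N\geqslant1$, and let $\lambda=w\cdot0$ be a dominant weight of $E^{\otimes N}$. Then $\ell(w)\leqslant N-1$.
\end{lemma}
\begin{proof}
Normalize the form so that long roots have square length $2$, and let $h^\vee$ be the dual Coxeter number. For a positive root $\alpha$ put $k_\alpha=\lfloor(\lambda+\rho,\alpha)/h^\vee\rfloor\geqslant0$. This is the number of walls orthogonal to $\alpha$ that separate $\lambda+\rho$ from $\rho$. The usual expressions for $\ell(w)$ and $w\cdot0$ through the inversions of $w$ become
$$\ell(w)=\sum_{\alpha>0}k_\alpha,\qquad\lambda=\sum_{\alpha>0}k_\alpha\alpha.$$

For $\fsl_n$, write $k_{ij}=k_{\epsilon_i-\epsilon_j}$. We have $k_{ij}\geqslant k_{il}+k_{lj}$ for $i<l<j$. Summing over all such triples gives $\sum_{i<j}(2(j-i)-n)k_{ij}\geqslant0$, that is, $n\,\ell(w)\leqslant(\lambda,2\rho)$. Since $\lambda$ is a weight of $E^{\otimes N}$, we have $(\lambda,2\rho)\leqslant(n-1)N$. Thus $\ell(w)<N$.

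For $\fsp_{2n}$, the sum of the coordinates of $\lambda$ is $2\sum_{i\leqslant j}k_{\epsilon_i+\epsilon_j}$, and it is at most $N$. Since $k_{\epsilon_i-\epsilon_j}\leqslant k_{\epsilon_i+\epsilon_j}$, we get $\ell(w)\leqslant N-\sum_ik_{2\epsilon_i}$. If $\ell(w)>0$, then $k_{2\epsilon_1}\geqslant1$, because $2\epsilon_1$ is the highest root.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
The part of $J\CC[E]$ of polynomial degree $N$ is the graded dual of a direct summand of $E[z]^{\otimes N}=E^{\otimes N}\otimes A$, where $A=\CC[z_1,\ldots,z_N]$. It suffices to show that the relative chain complex
$$K:=C_\bullet(\fs[z],\fs;E^{\otimes N}\otimes A)$$
is exact in positive degrees. It is a complex of free graded $A$-modules, and its fibre at $a\in\CC^N$ has coefficients $E(a_1)\otimes\cdots\otimes E(a_N)$. By Lemma~\ref{lem:teleman} the fibre at $0$ has finite-dimensional homology. Splitting off a contractible summand, we may therefore assume that $K$ is bounded and of finite rank.

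Suppose that $a$ has $j$ distinct coordinates, with multiplicities $N_1,\ldots,N_j$. By Lemmas~\ref{lem:teleman} and~\ref{lem:length}, the fibre at $a$ has no homology above degree $\sum_i(N_i-1)=N-j$.

Assume that $\HH_{>0}(K)\neq0$. Let $\mathfrak{p}$ be a minimal prime of its support, and let $s$ be the height of $\mathfrak{p}$. The zero set of $\mathfrak{p}$ has dimension $N-s$, so it contains a point $a$ with at least $N-s$ distinct coordinates. The localization of $K$ at $a$ is then homotopy equivalent to a finite free complex in degrees $0,\ldots,s$, and so is $K_{\mathfrak{p}}$. The ring $A_{\mathfrak{p}}$ has depth $s$, and $\HH_{>0}(K_{\mathfrak{p}})$ has finite length. Under these conditions the acyclicity lemma of Peskine and Szpiro \cite{PS} gives $\HH_{>0}(K_{\mathfrak{p}})=0$, a contradiction.
\end{proof}

\subsection{The relative cohomology}

Now let $\fg$ be of case (b), (c) or (d). We use the notation of Lemma~\ref{lem:inv} and write $\theta_i=\theta_{f_i}$ and $\xi_i=\xi_{f_i}$. Two published results are needed.
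\begin{itemize}
\item Linshaw, Schwarz and Song \cite[Section~4]{LSS}: for $\fs$ and $E$ as above, if $\CC[E]^\fs$ is a complete intersection, then $J(\CC[E]^\fs)\to(J\CC[E])^{\fs[z]}$ is an isomorphism.
\item Fishel, Grojnowski and Teleman \cite[Theorem~B]{FGT}: for a reductive Lie algebra $\fk$ with basic invariants $f_i$, the algebra $\HH^\bullet(\fk[z],\fk;J\CC[\fk])$ is free supercommutative on the $0$-cocycles $\partial^jf_i(F)$ and the $1$-cocycles $\partial^j\big(f_i'(F)(\partial c)\big)$, $j\geqslant0$. Here $F$ is the variable of $\CC[\fk]$.
\end{itemize}

\begin{proposition}
\label{prop:relative}
Let $\mathcal{M}:=JI\otimes\Lambda(\partial^j\xi_i\mid1\leqslant i\leqslant r,\ j\geqslant0)$, with $d\,\partial^j\xi_i=\partial^{j+1}f_i(\mu)$. Then $\mathcal{M}\to C^\bullet(\fg[z],\fg_{\bar0})$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Filter both sides by the polynomial degree on $\fg_{\bar1}[z]$. The associated graded complexes are $\mathcal{M}$ with zero differential and $C^\bullet(\fg_{\bar0}[z],\fg_{\bar0};J\CC[\fg_{\bar1}])$. In the second one, take the cohomology of $(\fs[z],\fs)$ first. By Proposition~\ref{prop:vanish} and \cite{LSS}, the result is $J\CC[X]$ in degree $0$. It remains to prove that
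\begin{equation}
\HH^\bullet(\fk[z],\fk;J\CC[X])=JI\otimes\Lambda(\partial^j\xi_i).
\label{eq:E1}
\end{equation}
By \cite{FGT},
$$\HH^\bullet(\fk[z],\fk;J\CC[\fk\times U])=J\big(\CC[f_1,\ldots,f_r]\otimes\CC[U]\big)\otimes\Lambda(\partial^j\xi_i).$$
The $\fk[z]$-invariant elements $\partial^j(f_r-\psi)$ form a regular sequence in $J\CC[\fk\times U]$ by Lemma~\ref{lem:regular}, and the quotient is $J\CC[X]$. They also form a regular sequence on the right hand side, where they are part of a system of polynomial generators. Divide by them one at a time. Each long exact cohomology sequence breaks into short exact sequences. Only finitely many steps affect a given weight, and (\ref{eq:E1}) follows.
\end{proof}

\subsection{The absolute cohomology}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For each basic invariant $g$ of $\fs$ choose $\tilde g$ as in Lemma~\ref{lem:inv}(iii), and put $\omega_g:=\theta_{g-\tilde g}$. These are cocycles, and their span $P$ satisfies (i).

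To prove (iii), let $\mathcal{K}:=I\otimes\Lambda(\theta_1,\ldots,\theta_r)$ with $d\theta_i=f_i(\mu)$. Consider the natural map
$$\gamma:\Lambda(P)\otimes J\mathcal{K}\longrightarrow C^\bullet(\fg[z]).$$
Let $\gamma'$ be the map that agrees with $\gamma$ on $P$ and $JI$ and on the $\theta_i$, and sends $\partial^{j+1}\theta_i$ to $\partial^j\xi_i$. The $f_i$ and the $g-\tilde g$ are basic invariants of $\fg_{\bar0}$. So $\gamma'$ is a quasi-isomorphism by Proposition~\ref{prop:relative} and Lemma~\ref{lem:CS}(ii). By Lemma~\ref{lem:CS}(i), $\partial\theta_i-\xi_i=d\eta_i$ for some $\eta_i$. The assignment $\partial^{j+1}\theta_i\mapsto\partial^j\xi_i+d(t\,\partial^j\eta_i)$, with values in $C^\bullet(\fg[z])\otimes\CC[t,dt]$, is a homotopy from $\gamma'$ to $\gamma$. Hence $\gamma$ is a quasi-isomorphism.

Write $\psi=\phi+\sum_{i<r}a_if_i$ with $a_i\in I$, and put $\theta:=\theta_r-\sum_{i<r}a_i\theta_i$. Then $d\theta=\phi$, which defines the map $\cA\to C^\bullet(\fg)$, and
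$$\mathcal{K}=\cA\otimes\bigotimes_{i<r}\big(\CC[f_i]\otimes\Lambda(\theta_i)\big).$$
Each algebra $J(\CC[f_i]\otimes\Lambda(\theta_i))$ has cohomology $\CC$. So $J\cA\to J\mathcal{K}$ is a quasi-isomorphism, and (iii) holds.

It remains to arrange (ii). By Lemma~\ref{lem:CS}(i), $\partial\omega_g$ is cohomologous to $\xi_{g-\tilde g}$. This is a relative cocycle of weight $1$ and odd total parity. The weight $1$ part of $\mathcal{M}$ is the two-term complex
$$\bigoplus_{i=1}^rI\xi_i\longrightarrow\Omega^1_I,\qquad\xi_i\mapsto\partial f_i\ \ (i<r),\qquad\xi_r\mapsto\partial\psi,$$
and by parity the class of $\xi_{g-\tilde g}$ lies in its kernel. In cases (c) and (d), the polynomials $f_1,\ldots,f_{r-1},\psi$ are algebraically independent. So the kernel is zero, and (ii) holds.

In case (b) the kernel is $I\xi_r$, and $\theta=\theta_r$. Thus $\partial\omega_g$ is cohomologous to $a\,\partial\theta$ for a homogeneous $a\in I$. If $a$ has positive degree, it lies in the ideal $(f_1,\ldots,f_{r-1})$ and is exact in $C^\bullet(\fg)$, so $a\,\partial\theta$ is exact. If $a$ is a constant, replace $\omega_g$ by $\omega_g-a\theta$. This change preserves (i) and (iii), and gives (ii).
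\end{proof}

An automorphism of $\fg$ need not preserve $\fs$, so the following complement requires an argument.

\begin{lemma}
\label{lem:equivariant}
Let a finite group $\Gamma$ act on $\fg$ by automorphisms. The data of Theorem~\ref{thm:local} can be chosen so that $P$ is $\Gamma$-stable and $\cA\to C^\bullet(\fg)$ is equivariant. Here $\Gamma$ acts linearly on $U$ and on $\CC\theta$, after a graded change of coordinates in $\CC[U]$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:local} and (\ref{eq:JB}), we have $\HH^\bullet(\fg)=\Lambda(P)\otimes B$ and $\HH^\bullet(\fg[z])=\Lambda(P)\otimes JB$, with $\partial P=0$. The map $\partial:B\to\Omega^1_B\subset JB$ is injective in positive degrees, as one sees by contracting with the Euler derivation. So $\Lambda(P)$ is the kernel of $\partial$ on $\HH^\bullet(\fg)$. It is therefore $\Gamma$-stable, and we may choose a stable space of generators for it.

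In case (b), add an element of $\Lambda(P)$ to the class of $\theta$ so that it spans a stable line. This does not change the classes $\partial^j\theta$ for $j>0$. In cases (c) and (d), $B$ is the image of $I$ and hence stable. Choose a stable minimal graded space $U^*$ of generators of $B$. It differs from the old one by a graded automorphism of $\CC[U]$, and the defining relation $\phi$ spans a stable line.

Lift the chosen classes equivariantly to cocycles. In cases (c) and (d), choose a primitive $\theta$ of $\phi$ with the same character as $\phi$. The resulting map induces the isomorphism $\Lambda(P)\otimes JB\to\HH^\bullet(\fg[z])$.
\end{proof}

\begin{remark}
The weight $1$ part of $\HH^{q+1}(\fg[z])$ is $\HH^q(\fg;\fg^*)$. For $\psl_{n|n}$, the weights $0$ and $1$ of Theorem~\ref{thm:local} are $\HH^\bullet(\fsl_n)\otimes B$ and $\HH^\bullet(\fsl_n)\otimes\Omega^1_B$. These are the two main theorems of \cite{Fe}. For $D(2,1;\alpha)$, the class $\partial\theta$ spans $\HH^2(\fg;\fg)$ and corresponds to varying $\alpha$.
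\end{remark}

\section{A local-to-global principle}
\label{sec:global}

We now show that a quasi-isomorphism given by differential operators can be detected on formal discs. The method is the diagonal filtration of Gelfand and Fuks \cite{Fuks}. Hennion and Kapranov \cite{HK} developed it for affine varieties by means of factorization algebras. We give a direct proof of the version that we need.

\begin{definition}
Let $\Sigma=\Spec O$ be a curve. A \emph{local coalgebra} on $\Sigma$ is a dg coalgebra $\Sym(V)$, where $V$ is a finitely generated projective graded $O$-module in positive degrees, and the components $\Sym^kV\to V$, $k\geqslant1$, of the differential are polydifferential operators. A \emph{morphism} is a map of dg coalgebras with polydifferential components. For a point $p\in\Sigma$, let $C_p^\bullet(V)$ be the symmetric algebra on the continuous dual of the completion of $V$ at $p$, with the dual differential.
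\end{definition}

For example, the chain complex of $\fg\otimes O$ is a local coalgebra. A local coordinate at $p$ identifies its complex $C^\bullet_p$ with $C^\bullet(\fg[z])$.

\begin{proposition}
\label{prop:global}
Let $\varphi:\Sym(V)\to\Sym(V')$ be a morphism of local coalgebras. If $C_p^\bullet(V')\to C_p^\bullet(V)$ is a quasi-isomorphism for every $p\in\Sigma$, then $\varphi$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
We identify $\Sym^kV$ with the $S_k$-invariants of the vector bundle $V^{\otimes k}$ on $\Sigma^k$. A subscript $Y$ denotes completion along a closed subset $Y$. Polydifferential operators are continuous for all the completions used below.
\medskip

Step 1: Let $\mathcal{C}(V)$ be the complex of polydifferential operators $\Sym^{>0}V\to O$. It is a complex of projective $O$-modules, and its fibre at $p$ is the augmentation ideal of $C^\bullet_p(V)$. The cone of $\mathcal{C}(V')\to\mathcal{C}(V)$ thus has exact fibres at all closed points. By the universal coefficient theorem its cohomology is torsion free and divisible, hence a module over the total ring of fractions of $O$. It also has countable dimension over $\CC$, so it is zero. As $O$ is hereditary, $\mathcal{C}(V')\to\mathcal{C}(V)$ is a homotopy equivalence over $O$.
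\medskip

Step 2: Fix $j\geqslant1$ and a closed subset $Y\subseteq\Sigma^j$, and put $G^j=(\Sym^{>0}V)^{\otimes j}$. Its summand $\bigotimes_i\Sym^{k_i}V$ consists of sections over $W=\prod_i\Sigma^{k_i}$, which contains $\Sigma^j$ as the product of the diagonals. Completing each summand along $Y$ gives a complex $G^j_Y$. We claim that $\varphi$ induces a quasi-isomorphism on $G^j_Y$.

Embed $Y$ diagonally in $W\times\Sigma^j$, and let $\Omega^i$ be the module of $i$-forms on $\Sigma^j$. The de Rham differential of the last factor gives a sequence of complexes
\begin{equation}
0\to G^j_Y\to(G^j\otimes\Omega^0)_Y\to(G^j\otimes\Omega^1)_Y\to\cdots\to(G^j\otimes\Omega^j)_Y\to0.
\label{eq:dR}
\end{equation}
This sequence is exact. Indeed, taking the first coordinate of each factor $\Sigma^{k_i}$ defines a section of $W\times\Sigma^j\to W$ that passes through $Y$. Let $\mathfrak{a}$ be its ideal. By the formal Poincar\'e lemma, for $l\geqslant1$ the relative de Rham complex with $i$-forms taken modulo $\mathfrak{a}^{l-i}$ is a finite resolution of $\CC[W]$ by projective $\CC[W]$-modules. Tensor it with $\bigotimes_iV^{\otimes k_i}$ modulo the $l$-th power of the ideal of $Y$ in $W$. The transition maps in $l$ are surjective, so the inverse limit is exact. Taking invariants gives (\ref{eq:dR}).

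Differential operators are dual to principal parts, which are projective of finite rank. Therefore
$$(G^j\otimes\Omega^i)_Y=\mathrm{Hom}_{O^{\otimes j}}\big(\mathcal{C}(V)^{\otimes j},\Omega^i_Y\big)$$
as complexes, naturally in $V$. By Step 1, $\varphi$ induces a homotopy equivalence on each of these. The claim now follows from (\ref{eq:dR}).
\medskip

Step 3: Let $Z^k_j\subseteq\Sigma^k$ be the set of tuples with at most $j$ distinct entries, and consider the complex
$$T_j:=\bigoplus_{k\geqslant1}\big((V^{\otimes k})_{Z^k_j}\big)^{S_k}.$$
For closed sets $Y_1,Y_2$ and a finitely generated module $M$, the Artin--Rees lemma gives an exact sequence
$$0\to M_{Y_1\cup Y_2}\to M_{Y_1}\oplus M_{Y_2}\to M_{Y_1\cap Y_2}\to0.$$
The set $Z^k_j$ is the union of $Z^k_{j-1}$ and the diagonals $\Delta_\pi\cong\Sigma^j$, where $\pi$ runs over the partitions of $\{1,\ldots,k\}$ into $j$ blocks. Distinct $\Delta_\pi$ meet only inside $Z^k_{j-1}$, and $\Delta_\pi\cap Z^k_{j-1}$ is the copy of $Z^j_{j-1}$ in $\Delta_\pi$. Adjoin the $\Delta_\pi$ one at a time and take $S_k$-invariants. We obtain an exact sequence
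$$0\to T_j\to T_{j-1}\oplus\big(G^j_{\Sigma^j}\big)^{S_j}\to\big(G^j_{Z^j_{j-1}}\big)^{S_j}\to0.$$
Its maps are induced by completion and by the iterated reduced coproduct $\Sym^{>0}V\to G^j$. They commute with the differentials and with $\varphi$. Since $T_0=0$, Step 2 and induction show that $\varphi$ induces a quasi-isomorphism on every $T_j$.

Finally, $V$ lies in positive degrees and $Z^k_j=\Sigma^k$ for $k\leqslant j$. So $T_j$ coincides with $\Sym^{>0}V$ in degrees at most $j$. Letting $j$ grow proves the proposition.
\end{proof}

\section{The homology of $\fg\otimes R$ and its twisted forms}
\label{sec:main}

Let $\fg$ be as in (\ref{eq:table}) and let $\Spec R$ be a curve. Let a finite group $\Gamma$ act on $\fg$ by automorphisms and freely on $\Spec R$. Choose $P$ and $\cA$ as in Lemma~\ref{lem:equivariant}. We give $P^*$ the homological degrees $2e+1$.

Write $\cA=\Sym(L^*)$. Thus $L=0$ in case (a), and otherwise $L=U\oplus\Theta$, where $\Theta$ is the line dual to $\theta$. The $R$-multilinear extension of $\phi$ defines a differential $\delta$ on the coalgebra $\Sym((L\otimes R)^\Gamma)$. We put
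$$\cZ_\Gamma:=\begin{cases}
\CC&\text{in case (a)},\\
\Lambda\big((\Theta\otimes R)^\Gamma\big)&\text{in case (b)},\\
\ker\delta\cap\Sym\big((U\otimes R)^\Gamma\big)&\text{in cases (c) and (d)}.
\end{cases}$$
In terms of symmetric tensors, $\delta$ contracts a tensor with $\phi$ and sets the contracted points equal. So for $\Gamma=1$ this is the space $\cZ$ of the introduction.

\begin{theorem}
\label{thm:main}
There is an isomorphism of graded coalgebras
$$\HH_\bullet\big((\fg\otimes R)^\Gamma\big)\cong\Sym\Big(\big(P^*\otimes\HH^0(R)\big)^\Gamma\oplus\big(P^*\otimes\HH^1(R)\big)^\Gamma[-1]\Big)\otimes\cZ_\Gamma.$$
In particular, {\rm(\ref{eq:main})} holds for every $\fg$ in {\rm(\ref{eq:table})} and every smooth affine curve.
\end{theorem}
\begin{proof}
The chain complex of $(\fg\otimes R)^\Gamma$ is a local coalgebra $\Sym(V)$ on the curve $\Sigma=\Spec R^\Gamma$. A second local coalgebra is given by
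$$V':=(P^*\otimes R)^\Gamma\oplus(P^*\otimes\Omega^1_R)^\Gamma[-1]\oplus(L\otimes R)^\Gamma,$$
with the de Rham differential between the first two summands and $\delta$ on the third.

We construct a morphism between them. For $\omega\in P$ choose $\eta_\omega\in C^\bullet(\fg[z])$ of weight $1$ with $d\eta_\omega=\partial\omega$, depending linearly and equivariantly on $\omega$. A cochain of $\fg$ extends $R$-multilinearly to an $R$-valued cochain of $\fg\otimes R$. A cochain of weight $1$ defines an $\Omega^1_R$-valued cochain, if $\partial$ is read as the de Rham differential. Hence the cochains $\omega$ and $\eta_\omega$, together with the images of the generators of $\cA$, are the components of a morphism
$$\varphi:\Sym(V)\longrightarrow\Sym(V').$$

Let $p\in\Sigma$, and choose a point of $\Spec R$ above it and a local coordinate there. Since the action is free, $C_p^\bullet(V)=C^\bullet(\fg[z])$. The algebra $C_p^\bullet(V')$ is the tensor product of $J\cA$ with the free algebra on the symbols $\partial^j\omega$ and $\partial^j\eta_\omega$, where $d\,\partial^j\eta_\omega=\partial^{j+1}\omega$. It is quasi-isomorphic to its subalgebra $\Lambda(P)\otimes J\cA$, on which $\varphi$ induces the map of Theorem~\ref{thm:local}(iii). By Proposition~\ref{prop:global}, $\varphi$ is a quasi-isomorphism.

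The first two summands of $V'$ contribute the first factor in the theorem. It remains to show that the homology of $\Sym((L\otimes R)^\Gamma)$ is $\cZ_\Gamma$. This is clear in cases (a) and (b), where $\delta=0$. In cases (c) and (d), $\delta$ raises the index $i$ by one in
\begin{equation}
\bigoplus_{i\geqslant0}\Sym\big((U\otimes R)^\Gamma\big)\otimes\Lambda^i\big((\Theta\otimes R)^\Gamma\big),
\label{eq:koszul}
\end{equation}
and we must prove exactness for $i>0$.

Assign to a homogeneous vector of $U$ a \emph{multiplicity} equal to its degree, and to $\Theta$ the multiplicity $2n$. Then $\delta$ preserves the total multiplicity $N$. A tensor product of $k$ factors with multiplicities $m_1,\ldots,m_k$ is a coherent sheaf on the symmetric power $\Sigma^N/S_N$, through the finite map $(t_1,\ldots,t_k)\mapsto\sum m_lt_l$. The differential only merges points and involves no derivatives, so it is linear over $\CC[\Sigma^N/S_N]$. Exactness can therefore be tested on completions. The completion at a divisor $\sum_pN_p\,p$ has continuous dual $\bigotimes_p(J\cA)_{N_p}$, where the subscript indicates the multiplicity. By (\ref{eq:JB}) this complex has cohomology only for $i=0$. Hence (\ref{eq:koszul}) is exact for $i>0$.
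\end{proof}

\begin{corollary}
In case {\rm(a)} the inclusion $\fs\otimes R\to\fg\otimes R$ induces an isomorphism on homology, and all homology groups are finite-dimensional. In cases {\rm(b)}, {\rm(c)} and {\rm(d)}, the first infinite-dimensional homology group of $\fg\otimes R$ has degree $2n+1$, $n$ and $2$, respectively.
\end{corollary}
\begin{proof}
The statement on the inclusion follows from Corollary~\ref{cor:a} and Proposition~\ref{prop:global}. The rest is read off from (\ref{eq:main}).
\end{proof}

For $R=\CC[t,t^{-1}]$ with a cyclic group acting by rotations, both $\HH^0(R)$ and $\HH^1(R)$ are trivial one-dimensional modules. We obtain the homology of the loop superalgebras.

\begin{corollary}
Let $\sigma$ be an automorphism of $\fg$ of finite order and $\Gamma=\langle\sigma\rangle$. Then
$$\HH_\bullet\big(\fg[t,t^{-1}]^\sigma\big)\cong\Sym\big((P^*)^\sigma\oplus(P^*)^\sigma[-1]\big)\otimes\cZ_\Gamma.$$
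\end{corollary}

\begin{remark}
In degree $2$, formula (\ref{eq:main}) gives $\Omega^1_R/dR$, with an additional summand $R^{\oplus2}$ for $\fsl_{2|2}$, $R^{\oplus3}$ for $\psl_{2|2}$, and $R$ for $\psl_{n|n}$ with $n\geqslant3$. This agrees with \cite{IK} and \cite{CS}.

The lowest classes of $\cZ$ persist for an arbitrary unital commutative $\CC$-algebra $R$. The cocycles $\theta$ in case (b) and $x,y$ in case (c) define natural maps
$$\HH_{2n+1}(\osp_{2n+2|2n}\otimes R)\to R,\qquad\HH_n(\fsl_{n|n}\otimes R)\to R\oplus R.$$
They are surjective for $R=\CC[z]$, and hence for all $R$ by naturality.
\end{remark}

\section{The homology of $\osp_{m|2n}(R,{}^-)$}
\label{sec:osp}

We finish by extending (\ref{eq:CW}) to all degrees. Let $\Spec R$ be a curve with an involution ${}^-$, and let $R_+$ be the ring of invariants. By the K\"unneth formula we may assume that $R_+$ is a domain. The involution is then \emph{trivial}, \emph{free}, or \emph{ramified}, the last meaning that its set of fixed points is finite and nonempty.

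For $e\geqslant1$, the groups $\HD_{2e}(R,{}^-)$ and $\HD_{2e-1}(R,{}^-)$ are the $(-1)^{e+1}$-eigenspaces of the involution on $\HH^0(R)$ and on $\HH^1(R)$ (see \cite[Sections~3.4, 4.6 and~5.2]{Loday}). Put
$$\cD_N:=\Sym\Big(\bigoplus_{q=1}^{2N-2}\HD_q(R,{}^-)[q+1]\Big).$$
For a free involution put
$$\mathcal{F}:=\bigoplus_{a\geqslant0}\big\{F\in S^aR\ \big|\ F(t,\bar t,t_3,\ldots,t_a)=0\big\}[ma],$$
with no condition for $a\leqslant1$. For a ramified involution let $\mathfrak{d}\subset R_+$ be the ideal of the branch points, and put
$$\mathcal{E}:=\Sym\big((R_+/\mathfrak{d})[m-1]\oplus(\Omega^1_{R_+}/d\mathfrak{d})[2m-2]\big).$$

\begin{theorem}
\label{thm:osp}
If $m<2n$ or $m$ is odd, then for every involution
$$\HH_\bullet(\osp_{m|2n}(R,{}^-))\cong\cD_{\max(m,2n)}.$$
If $m\geqslant2n$ is even, the homology is given by the following table.
$$\begin{array}{c|c|c|c}
&\text{trivial}&\text{free}&\text{ramified}\\ \hline
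m=2n&\cD_m&\cD_m\otimes\mathcal{F}&\text{not determined here}\\
m=2n+2&\cD_{m-1}\otimes\Sym(R[m-1])&\cD_m&\cD_{m-1}\otimes\mathcal{E}\\
m>2n+2&\cD_{m-1}\otimes\Sym\big(\HH^0(R)[m-1]\oplus\HH^1(R)[m-2]\big)&\cD_m&\cD_{m-1}\otimes\mathcal{E}
\end{array}$$
\end{theorem}
\begin{proof}
For the trivial involution, $\osp_{m|2n}(R,\mathrm{id})=\osp_{m|2n}\otimes R$. The assertion is (\ref{eq:main}) together with the lists of exponents of $\fsp_{2n}$ and $\fso_m$.

Otherwise let $\fg=\fsl_{m|2n}$, so that $\fs=\fsl_N$ with $N=\max(m,2n)$. Let $\sigma$ be minus the orthosymplectic superinvolution. Since $R$ is commutative, \cite[Proposition~2.6]{CW} shows that $\osp_{m|2n}(R,{}^-)$ consists of the skew matrices of supertrace zero. That is,
$$\osp_{m|2n}(R,{}^-)=(\fg\otimes R)^\sigma.$$
The involution $\sigma$ preserves $\fs$ and multiplies the primitive form $\operatorname{tr}(c^{2e+1})$ on it by $(-1)^{e+1}$. By Theorem~\ref{thm:local}(i) it has the same eigenvalues on $P$.
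\medskip

Suppose that the involution is free. The first factor in Theorem~\ref{thm:main} is then $\cD_N$, and this settles the case $m\neq2n$. For $m=2n$, $\sigma$ interchanges the two odd blocks, and so interchanges $x$ and $y$ after rescaling $y$. Thus $a\mapsto(a,\bar a)$ identifies $R$ with $(U\otimes R)^\sigma$, and $\phi$ becomes $a\mapsto a\bar a$. It follows that $\cZ_\Gamma=\mathcal{F}$.
\medskip

Suppose that the involution is ramified and $m\neq2n$. Apply Proposition~\ref{prop:global} over $R_+$ to the inclusion of $\fL:=(\fs\otimes R)^\sigma$ in $(\fg\otimes R)^\sigma$. Away from the branch points its hypothesis is Corollary~\ref{cor:a}. At a branch point, Lemma~\ref{lem:casimir} reduces it to the bijectivity of $\HH^\bullet(\osp_{m|2n})\to\HH^\bullet(\fs^\sigma)$. Here $\fs^\sigma$ is $\fsp_{2n}$ if $m<2n$ and $\fso_m$ if $m>2n$, so Lemma~\ref{lem:FL} applies. It therefore suffices to compute $\HH_\bullet(\fL)$.

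Construct $\varphi$ for $\fL$ as in the proof of Theorem~\ref{thm:main}, with $L=0$ and with $P$ spanned by the forms $\operatorname{tr}(c^{2e+1})$, $1\leqslant e<N$. Away from the branch points it induces a quasi-isomorphism as before. At a branch point, by Lemma~\ref{lem:casimir}, it induces the restriction $\Lambda(P^\sigma)\to\HH^\bullet(\fs^\sigma)$ on cohomology. This is an isomorphism for $\fsp_{2n}$, and for $\fso_m$ with $m$ odd. In these cases $\HH_\bullet(\fL)\cong\cD_N$.

For $\fso_m$ with $m$ even we change the target of $\varphi$ in two ways. First, the invariant $\operatorname{tr}(F^m)$ is decomposable on $\fso_m$, so the form $\operatorname{tr}(c^{2m-1})$ vanishes there. Its values on $\fL$ thus lie in $\mathfrak{d}$, and we replace the corresponding summand $R_+\to\Omega^1_{R_+}$ of $V'$ by $\mathfrak{d}\to\Omega^1_{R_+}$. The new summand is acyclic after completion at a branch point.

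Second, the primitive form of the Pfaffian, evaluated at the branch points, is an $R_+$-linear chain map $\Lambda^\bullet_{R_+}\fL\to(R_+/\mathfrak{d})[m-1]$. By projectivity it lifts to the complex $\mathfrak{d}\hookrightarrow R_+$ in degrees $m$ and $m-1$. We add this complex to $V'$, and the lift to $\varphi$.

Neither change affects the local cohomology away from the branch points. At a branch point the generators are now exactly the primitive classes of $\fso_m$. By Proposition~\ref{prop:global} the new morphism is a quasi-isomorphism. Since $d$ is injective on $\mathfrak{d}$, its target has homology $\cD_{m-1}\otimes\mathcal{E}$.
\end{proof}

\begin{remark}
In degree $2$ the theorem returns (\ref{eq:CW}) in the cases it covers. For $(m,n)=(2,1)$ and a free involution it gives $\HD_1(R,{}^-)\oplus R$. This is the formula of \cite[Corollary~6.7]{CW}, obtained here for curves without assuming that $R$ contains a skew unit. The additional summand $R$ is the term $a=1$ of $\mathcal{F}$. It occurs for every $\osp_{2n|2n}(R,{}^-)$ with a free involution, in degree $2n$, and so it produces central extensions only when $n=1$.
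\end{remark}

\end{document}
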